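# A rigorous bound on the zero-temperature critical field of the 3D spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the 3D Edwards-Anderson spin glass with unit Gaussian couplings is paramagnetic at $T=0$ in every uniform field $B>3.9$. In that range the volume of the cluster responding to a spin flip has an exponential tail, sponge-like excitations are exponentially rare, the magnetic penetration length is finite, and the infinite lattice has exactly one ground state. Thus $B_c\le 3.9$. Whether $B_c$ is positive remains open.

---

The phase diagram of a three-dimensional Ising spin glass in a field $B$ is not known. Mean field theory predicts a frozen phase below the de Almeida-Thouless line [1], while the droplet picture predicts a paramagnet for every $B>0$ [2]. Krzakala, Houdayer, Marinari, Martin and Parisi [3] addressed this question at $T=0$, using ground states of lattices of side $L\le12$. From the response to a spin flip and to anti-periodic boundary conditions they suggested a critical field $B_c\approx0.65$, without excluding $B_c=0$. Several later simulations found no transition in a field [4–6], while others left room for one [7]. A loop expansion around the Bethe lattice describes a zero-temperature transition near eight dimensions [8], but does not locate it in three.

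All these estimates rest on extrapolation, even on the paramagnetic side. Rigorous work on droplets concerns zero field [9,10], and recent theorems on the ordering in a field concern random fields in the limit of high dimension [11]. Cavity recursions give decay of correlations when the fields are themselves broadly distributed [12], but a uniform field has no such randomness.

For a uniform field, the closest result we know is uniqueness at strong field by disagreement percolation [13,14]. At $T=0$ this method freezes the spins with $\sum_j|J_{ij}|<B$ and needs the others to be too rare to percolate. The sum has mean $4.79$, and a rough comparison with site percolation shows that the method needs $B\gtrsim5.5$.

Here we prove paramagnetic behavior down to $B=3.9$, where a typical spin is not frozen in this sense. We first show that the spins surrounding a droplet are independent of the couplings that touch it. The probability of a droplet is then bounded by a Gaussian integral for each of its spanning trees, and we sum these integrals over all shapes. This controls each of the observables of [3]. We finish by proving that the ground state is unique.

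***The model and the paramagnetic phase —*** On the periodic cubic lattice with $N=L^3$ sites, let

$$H(S)=-\sum_{\langle ij\rangle}J_{ij}S_iS_j-B\sum_iS_i,\qquad S_i=\pm1, \tag{1}$$

where the $J_{ij}$ are independent standard Gaussians. Almost surely, two distinct configurations that agree at some site have different energies. Minimizers of $H$ are therefore unique once one spin is fixed.

Minimize $H$ with the spin at a site $o$ set to $+1$, and again with it set to $-1$. The *droplet* of $o$ is the set where the two minimizers differ, and $V$ is its volume. The droplet is connected: reversing a component not containing $o$ would change the two energies by opposite nonzero amounts, and so would lower one of them. We allow other spins to be pinned, provided their positions and values do not depend on the couplings. This includes boxes with fixed boundary conditions.

As in [3], a bounded disorder average $\langle V\rangle$ signals the paramagnet. We define $B_c$ as the infimum of the fields above which $\langle V\rangle$ stays bounded as $L\to\infty$. A cluster is *sponge-like* if it and its complement wind around all three directions.

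In the periodic-anti-periodic test, one reverses the couplings that cross a plane $\Pi$. We write $Q(d)$ for the mean overlap of the two ground states at distance $d$ from the ends of these bonds. The penetration length $\ell_P$ is the decay length of $1-Q(d)$.

Finally, a *ground state of the infinite lattice* is a configuration whose energy cannot be lowered by reversing finitely many spins.

**Theorem.** *Let $B>3.9$ and $\gamma=0.6\,(B-3.9)$. Let $L\ge L_0$, where $L_0$ is an absolute constant. Below, $C$ depends only on $B$.*

*(a) For any choice of pinned spins and every $n\ge0$,*

$$\mathbb P(V=n+1)\le44\,(n+1)\,e^{-\gamma n}. \tag{2}$$

*Hence $\langle V\rangle\le C$, and a droplet is sponge-like with probability at most $CLe^{-\gamma L}$.*

*(b) In the periodic-anti-periodic test, $1-Q(d)\le C(d+1)e^{-\gamma d}$, so $\ell_P\le1/\gamma$. A sponge-like cluster is flipped with probability at most $CL^3e^{-\gamma L/2}$.*

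*(c) On $\mathbb Z^3$ there is almost surely exactly one ground state.*

All three parts follow from an estimate in which several spins are forced at once. Let $R$ be a nonempty set of $k$ sites, called roots. A set $D$ disjoint from $R$ is *attached* if each of its connected components has a neighbor in $R$. For each attached $D$ choose:

- a deterministic set $F\supset D$ of free sites, disjoint from $R$;
- a deterministic configuration $\rho$ on $R$;
- a configuration $\tau$ outside $F\cup R$, which may depend on the couplings that have no endpoint in $D$.

Let $S^\pm$ minimize $H$ over the spins of $F$, given $\pm\rho$ on $R$ and $\tau$ outside $F\cup R$. Let $\mathcal E(D)$ be the event that $S^+$ and $S^-$ differ in $F$ exactly on $D$.

**Proposition.** *For $L\ge L_0$ and $n\ge1$,*

$$\sum_{D\ \mathrm{attached},\ |D|=n}\mathbb P(\mathcal E(D))\le44^k\,(n+1)\,e^{-\gamma n}. \tag{3}$$

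The next four sections prove this.

***Deleting the droplet —*** On $\mathcal E(D)$ we can write $S^\pm=(\pm\sigma,\eta)$, where $\sigma$ lives on $D\cup R$ and $\eta$ on the other sites. Let $H_0$ be the Hamiltonian of the lattice with $D\cup R$ deleted. Let $\eta^*$ minimize $H_0$ subject to $\tau$, with ties broken by a fixed rule.

**Lemma 1.** *On $\mathcal E(D)$, $\eta=\eta^*$.*

*Proof.* For any $\eta'$, the bonds leaving $D\cup R$ cancel in the sum

$$H(\sigma,\eta')+H(-\sigma,\eta')=2H_0(\eta')+(\text{terms independent of }\eta').$$

Among the $\eta'$ compatible with $\tau$, the configuration $\eta$ is the unique minimizer of each term on the left. It is therefore the unique minimizer of $H_0$. ∎

This cancellation is the one familiar from duplicated spin systems [15]. Its use here is that $\eta^*$ does not depend on any coupling with an endpoint in $D$. From now on we condition on all the other couplings. The fields

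$$h_i=B+\sum_{j\notin D\cup R}J_{ij}\eta^*_j,\qquad i\in D,$$

are then independent Gaussians of mean $B$ and variance $b_i$, where $b_i$ is the number of neighbors of $i$ outside $D\cup R$.

Call a bond *internal* if it joins a site of $D$ to a site of $D\cup R$. Fix $\sigma$, with $\sigma=\rho$ on $R$; we sum over its values on $D$ later. For internal bonds $e=\langle ij\rangle$ and sites $i\in D$, set

$$c_e=J_{ij}\sigma_i\sigma_j,\qquad x_i=\sigma_ih_i .$$

These variables are independent, and the $c_e$ are standard Gaussians.

For $A\subset D$, let $\partial A$ be the set of internal bonds with exactly one end in $A$. Reversing $A$ in $S^\pm$ costs $2\sum_{\partial A}c_e\pm2\sum_Ax_i$. Both costs are nonnegative, so

$$\Big|\sum_{i\in A}x_i\Big|\le\sum_{e\in\partial A}c_e\qquad\text{for all }A\subset D. \tag{4}$$

***From cuts to spanning trees —*** Merge $R$ into one vertex. The internal bonds then form a connected multigraph. Orient each bond $e$ and let $g_e\in\mathbb R^D$ be its incidence vector, with the root coordinate omitted. For any spanning tree $\mathcal T$, the vectors $(g_e)_{e\in\mathcal T}$ form a basis of determinant $\pm1$.

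For positive $c_e$, the next lemma is a form of the classical tiling of a zonotope by parallelepipeds [16]. Frustration requires a version that allows negative $c_e$.

**Lemma 2.** *There are signs $\epsilon_f^{\mathcal T}$, indexed by spanning trees $\mathcal T$ and internal bonds $f\notin\mathcal T$ and independent of $c$ and $x$, with the following property. If (4) holds, then for some $\mathcal T$ the solution $y$ of*

$$\sum_{e\in\mathcal T}y_e\,g_e=x-\sum_{f\notin\mathcal T}\epsilon_f^{\mathcal T}c_f\,g_f \tag{5}$$

*satisfies $|y_e|\le c_e$ for all $e\in\mathcal T$.*

*Proof.* Assign distinct powers of two $\alpha_e$ to the internal bonds. For $u\in\mathbb R^D$ define

$$\Theta(u)=\sum_ec_e\,|\alpha_e+g_e\cdot u|-x\cdot u .$$

Apply (4) to the sets $\{u>t\}$ and $\{u<-t\}$ and integrate over $t>0$. This gives $\sum_ec_e|g_e\cdot u|\ge x\cdot u$, and hence $\Theta\ge-\sum_e|c_e|\alpha_e$.

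The hyperplanes $\alpha_e+g_e\cdot u=0$ cut $\mathbb R^D$ into finitely many polyhedra, none of which contains a line. On each of them $\Theta$ is affine and bounded below. So $\Theta$ attains its minimum at a vertex $u$.

The bonds whose hyperplanes pass through $u$ contain a spanning tree. They contain no cycle, because no signed sum of distinct powers of two vanishes. They therefore form a spanning tree $\mathcal T$. This tree determines $u$, and with it the signs $\epsilon_f^{\mathcal T}=\operatorname{sgn}(\alpha_f+g_f\cdot u)$.

For small $\delta\in\mathbb R^D$, (5) gives

$$0\le\Theta(u+\delta)-\Theta(u)=\sum_{e\in\mathcal T}\big(c_e|g_e\cdot\delta|-y_e\,g_e\cdot\delta\big).$$

The numbers $g_e\cdot\delta$, $e\in\mathcal T$, can be varied independently, so $|y_e|\le c_e$. ∎

It follows that

$$\mathbb P(\mathcal E(D))\le\sum_{\mathcal T}\sum_\sigma W(\mathcal T,\sigma), \tag{6}$$

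where $W(\mathcal T,\sigma)$ is the probability that $|y_e|\le c_e$ for all $e\in\mathcal T$.

***The weight of a tree —*** The vector $y$ does not involve the $c_e$ with $e\in\mathcal T$. Integrating these out gives $W=\mathbb E\prod_{e\in\mathcal T}\bar\Phi(|y_e|)$, where $\bar\Phi$ is the standard Gaussian tail. Craig's formula [17] writes this tail as

$$\bar\Phi(|y|)=\int_0^{\pi/2}\frac{d\theta}{\pi}\,e^{-y^2/2v},\qquad v=\sin^2\theta .$$

We introduce one angle $\theta_e$ for each tree bond, and set $v_e=1$ on all other bonds of the lattice.

The right side of (5) is a Gaussian vector. Its mean is $B\sigma$, restricted to $D$, and its covariance is $\operatorname{diag}(b_i)+\sum_{f\notin\mathcal T}g_fg_f^{\top}$. The linear map from this vector to $y$ has determinant $\pm1$. The Gaussian integral therefore gives exactly

$$W=\int\prod_{e\in\mathcal T}\frac{\sqrt{v_e}\,d\theta_e}{\pi}\;\frac{\exp\!\big(-\tfrac12B^2\,\sigma\cdot\Delta_v^{-1}\sigma\big)}{\sqrt{\det\Delta_v}}, \tag{7}$$

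where

$$\Delta_v=\operatorname{diag}(b_i)+\sum_{e\ \mathrm{internal}}v_e\,g_eg_e^{\top}.$$

This matrix is the lattice Laplacian on $D$, with conductances $v_e$ and with all sites outside $D$ grounded. We write $\Delta_1$ for the case in which every $v_e=1$.

**Lemma 3.** *For $L\ge L_0$,*

$$\det\Delta_v\ge\frac{5.3^{\,n}}{(n+1)^2}\prod_{e\in\mathcal T}v_e^{1/3}.$$

*Proof.* We use the matrix-tree theorem, Kirchhoff's formula for the probability that a uniform spanning tree contains a bond, and Rayleigh monotonicity [18].

The ratio $\det\Delta_v/\det\Delta_1$ is the mean of $\prod_{e\in U}v_e$, where $U$ is a uniform spanning tree of the lattice with all sites outside $D$ merged. By Jensen's inequality, this ratio is at least $\prod_ev_e^{\mathbb P(e\in U)}$.

Now $\mathbb P(e\in U)$ is the effective resistance of $e$, which merging sites can only decrease. On the unmerged periodic lattice, the $3N$ bonds are equivalent and a spanning tree contains $N-1$ of them. Hence $\mathbb P(e\in U)<1/3$. Since $v_e\le1$, the ratio is at least $\prod_ev_e^{1/3}$.

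To bound $\det\Delta_1$, let $M=\Delta+\mathbf 1\mathbf 1^{\top}/N$, where $\Delta$ is the Laplacian of the whole periodic lattice. Let $M_D$ be its principal submatrix on $D$. For each unit eigenvector $w$ of $M_D$, concavity gives $\log(w\cdot Mw)\ge w\cdot(\log M)w$. Summing over $w$ and using translation invariance, we obtain

$$\log\det M_D\ge\frac nN\sum_{q\ne0}\log\Big(6-2\sum_{\mu=1}^3\cos q_\mu\Big),$$

where $q$ runs over the lattice momenta. As $L\to\infty$, the coefficient of $n$ tends to the spanning tree entropy of the cubic lattice, $1.6733\ldots$ [19]. This exceeds $\log5.3=1.6677\ldots$, and we choose $L_0$ so that $\det M_D\ge5.3^n$ for all $L\ge L_0$.

Finally,

$$\det M_D=\det\Delta_1\,\big(1+\mathbf 1\cdot\Delta_1^{-1}\mathbf 1/N\big).$$

Every entry of $\Delta_1^{-1}$ is at most the largest resistance from a site of $D$ to ground, which is at most $n$. The last factor is thus at most $1+n^3/N\le(n+1)^2$. ∎

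Next we bound the exponent in (7). Put $a=0.6$ and $s=a^2=0.36$. Expanding $|B\Delta_v^{-1/2}\sigma-a\Delta_v^{1/2}\sigma|^2\ge0$ gives

$$-\tfrac12B^2\,\sigma\cdot\Delta_v^{-1}\sigma\le-aBn+\tfrac s2\,\sigma\cdot\Delta_v\sigma . \tag{8}$$

Let $\ell$ be the number of internal bonds not in $\mathcal T$, and let $k'\le6k$ be the number of bonds between $D$ and $R$. Counting bond ends in $D$ gives

$$\sum_ib_i+2\ell=4n+k'.$$

Write $\sigma_e=\sigma_i\sigma_j$ for $e=\langle ij\rangle$. A bond inside $D$ contributes $2v_e(1-\sigma_e)$ to $\sigma\cdot\Delta_v\sigma$. A bond from $D$ to $R$ contributes $v_e$, which is at most $1+2v_e(1-\sigma_e)$. Therefore

$$\tfrac12\,\sigma\cdot\Delta_v\sigma\le2n+6k+\sum_{e\in\mathcal T}v_e(1-\sigma_e)-\sum_{f\notin\mathcal T}\sigma_f , \tag{9}$$

where $f$ runs over internal bonds.

With Lemma 3, (8) and (9), the angular integrals in (7) factorize:

$$W\le(n+1)\,e^{6sk}\Big(\frac{e^{2s-aB}}{\sqrt{5.3}}\Big)^{n}\prod_{e\in\mathcal T}m_{\sigma_e}\prod_{f\notin\mathcal T}e^{-s\sigma_f}. \tag{10}$$

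Here

$$m_+=\int_0^{\pi/2}\frac{d\theta}\pi\,v^{1/3}=\frac{\Gamma(5/6)}{2\sqrt\pi\,\Gamma(4/3)}<0.3566,\qquad m_-=\int_0^{\pi/2}\frac{d\theta}\pi\,v^{1/3}e^{0.72v}.$$

Under the normalized weight $v^{1/3}d\theta$, the variable $v$ has the Beta$(\frac56,\frac12)$ law. Its first three moments are $\frac58$, $\frac{55}{112}$ and $\frac{187}{448}$, and all later moments are smaller. Expanding the exponential gives

$$1\le\frac{m_-}{m_+}\le1+0.72\cdot\frac58+0.2592\cdot\frac{55}{112}+0.0753\cdot\frac{187}{448}<1.61 .$$

***Summing over spins and shapes —*** Order the sites so that the roots come first and each site of $D$ follows its parent in $\mathcal T$. Let $r_i\le5$ be the number of internal non-tree bonds from $i$ to earlier sites. Then $\sum_ir_i=\ell$.

We sum the two products in (10) over the spins of $D$, from the last to the first. Whatever the earlier spins are, the sum over $\sigma_i$ is at most

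$$m_+\big(1.61\,e^{sr_i}+e^{-sr_i}\big)\le2.61\,m_+\,\kappa^{r_i},\qquad\kappa=1.31 .$$

The last inequality is an equality at $r_i=0$. At $r_i=5$, after dividing by $m_+$, it follows from $1.61e^{1.8}+e^{-1.8}<9.91$ and $2.61\kappa^5>10.06$. It holds in between by log-convexity. Hence

$$\sum_\sigma W\le(n+1)\,e^{6sk}\Big(\frac{2.61\,m_+\,e^{2s-aB}}{\sqrt{5.3}}\Big)^n\kappa^{\ell}. \tag{11}$$

To count shapes we compare with percolation, as in Kesten's bound on lattice animals [20]. Take auxiliary bond percolation with parameter $p=1-1/\kappa$, ignoring bonds that have both ends in $R$. Consider the event that the open bonds reachable from $R$ are exactly those of $\mathcal T$. These events are disjoint for distinct pairs $(D,\mathcal T)$.

The set $D\cup R$ has $6(n+k)$ bond ends, and each of the $n+\ell$ internal bonds uses two of them. The event therefore requires $n$ bonds to be open and at most $4n+6k-\ell$ to be closed. Its probability is at least $p^n\kappa^{\ell-4n-6k}$. These probabilities sum to at most one, so

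$$\sum_{D,\mathcal T}\kappa^{\ell}\le\kappa^{6k}\Big(\frac{\kappa^5}{\kappa-1}\Big)^n\le\kappa^{6k}\,12.45^{\,n}. \tag{12}$$

Thus the lower entropy of shapes with loops pays for the factor $\kappa^\ell$ in (11).

We now combine (6), (11) and (12). The factor per root is $(\kappa e^{s})^6<44$. The factor per site of $D$ is at most

$$\frac{2.61\times0.3566\times e^{0.72}\times12.45}{\sqrt{5.3}}\,e^{-0.6B}<10.35\,e^{-0.6B}<e^{-\gamma},$$

because $e^{2.34}>10.38$. None of these bounds depends on the couplings on which we conditioned. This proves the Proposition. ∎

***Droplet volumes and sponges —*** Take $R=\{o\}$, and let $F$ consist of the other unpinned sites. The droplet is connected, so removing $o$ from it leaves an attached set. Then (3) gives (2); the case $n=0$ is trivial. Summing (2) bounds $\langle V\rangle$. A winding cluster has $V\ge L$, which gives the bound on sponges and completes part (a).

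In [3] the flipped spin is drawn from the quarter of the sites with the largest local fields. This multiplies the probabilities by at most four.

***Anti-periodic boundary conditions —*** Reverse the couplings across $\Pi$ one at a time. Every intermediate system has the same distribution as the original one.

Consider the step that reverses the bond $\langle oo'\rangle$. Once $S_o$ and $S_{o'}$ are both pinned, the minimizer does not depend on $J_{oo'}$. Any ground state before or after the step is therefore one of the same four configurations. These are linked by four droplets: those of $o$ with $S_{o'}$ pinned to $\pm1$, and those of $o'$ with $S_o$ pinned to $\pm1$.

By (2), the step changes a given spin at distance $j$ from the bond with probability at most $C(j+1)e^{-\gamma j}$. For a site at distance $d$ from $\Pi$, at most $4(t+1)$ reversed bonds lie at distance $d+t$. Summing over $t\ge0$ gives

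$$1-Q(d)\le C(d+1)e^{-\gamma d}.$$

A sponge-like cluster meets every lattice plane parallel to $\Pi$, including one with $d\ge L/2-1$. A union bound over the $L^2$ sites of that plane completes part (b).

***Uniqueness of the ground state —*** Part (c) needs a further argument, because a competing ground state amounts to a boundary condition that depends on the couplings. Let $\Lambda_r=\{-r,\dots,r\}^3$. We apply the preceding bounds to cubes by placing them in a large periodic lattice and pinning the spins outside.

We first construct a reference state. Let $S^{i,m}$ be the ground state of the cube $i+\Lambda_m$ with plus boundary conditions. Start from any larger cube with plus boundary conditions, and pin the sites surrounding $i+\Lambda_m$ to $+1$ one at a time. Each step either changes nothing or reverses one droplet. By (2), the spin at $i$ changes during this process with probability at most $Cm^3e^{-\gamma m}$.

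Comparing $S^{0,r}$ and $S^{0,r+1}$ with $S^{i,\lfloor r/2\rfloor}$, the Borel-Cantelli lemma shows that $S^{0,r}$ converges almost surely. Its limit $S^*$ is a ground state, and

$$\mathbb P\big(S_i^*\ne S_i^{i,m}\big)\le Cm^3e^{-\gamma m}. \tag{13}$$

Now set $m=\lceil\log^2r\rceil$, and define $\tau^r_i=S_i^{i,m}$ on the shell $\Lambda_{r+1}\setminus\Lambda_r$. The configuration $\tau^r$ does not depend on any coupling with an endpoint in $\Lambda_{r-m-1}$. By (13), almost surely $\tau^r=S^*$ on the shell for all large $r$.

Consider all choices of

$$R\subset\Lambda_{r+1}\setminus\Lambda_{r-m-1},\qquad\rho\in\{\pm1\}^R,\qquad D\subset\Lambda_{r-m-1}\ \text{attached to }R.$$

For each choice take $F=\Lambda_r\setminus R$, with boundary condition $\tau^r$ on the part of the shell outside $R$. The Proposition applies. There are at most $[2(2r+3)^3]^k$ choices of $(R,\rho)$ with $|R|=k$. Hence the probability that some $\mathcal E(D)$ occurs with $n\ge r/2$ and $k\le n/\log^2r$ is at most

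$$\sum_{n\ge r/2}(n+1)e^{-\gamma n}\sum_{k\le n/\log^2r}\big[88(2r+3)^3\big]^k\le e^{-\gamma r/4}$$

for large $r$. Almost surely, no such event occurs once $r$ is large enough.

Suppose that $S\ne S^*$ is another ground state, and let $X$ be the set where the two differ. Almost surely, no finite reversal has exactly zero energy in any configuration. Reversing a finite component of $X$ would therefore lower the energy of $S$ or of $S^*$. So every component of $X$ is infinite.

Write $G(r)=|X\cap\Lambda_r|$, and choose

$$D=X\cap\Lambda_{r-m-1},\qquad R=X\cap(\Lambda_{r+1}\setminus\Lambda_{r-m-1}),\qquad\rho=S^*|_R .$$

For large $r$, the set $D$ is attached and has at least $r/2$ sites. Moreover $S^*$ and $S$ coincide on $F$ with the minimizers $S^+$ and $S^-$, so $\mathcal E(D)$ occurs. It follows that $k>n/\log^2r$, that is,

$$G(r+1)\ge\Big(1+\frac1{\log^2r}\Big)\,G(r-m-1)$$

for all large $r$.

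We can iterate this inequality of order $r/\log^2r$ times between the radii $r$ and $2r$. This gives $G(2r)\ge\exp(c\,r/\log^4r)$ for some $c>0$, which contradicts $G(2r)\le(4r+1)^3$. Part (c) is proved. ∎

***Discussion —*** For the model studied in [3], we have proved that

$$B_c\le3.9 .$$

Above this field, droplet volumes, sponge fractions and the penetration length all behave as in a paramagnet, with an explicit decay rate. By uniqueness and compactness, the ground states of growing cubes converge to one limit under arbitrary boundary conditions, even ones adapted to the sample. Any zero-temperature frozen phase, with or without replica symmetry breaking, must therefore lie at $B\le3.9$.

The result has clear limits. It concerns $T=0$ only. It does not decide between $B_c\approx0.65$ and $B_c=0$, and it lies above the mean field estimate $2.1$ quoted in [3]. What it adds is a proof of the paramagnetic side of that picture, in a range of fields that the freezing of individual spins does not reach.

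One source of loss can be identified. After Lemma 1 we kept only the stability of subsets of the droplet, and dropped the requirement that its neighbors do not flip. We thus pay for the entropy of branched shapes, whereas on the Bethe lattice only paths matter. Retaining that requirement is the natural way to lower the bound.

**References**

[1] J. R. L. de Almeida and D. J. Thouless, J. Phys. A **11**, 983 (1978).

[2] D. S. Fisher and D. A. Huse, Phys. Rev. Lett. **56**, 1601 (1986).

[3] F. Krzakala, J. Houdayer, E. Marinari, O. C. Martin and G. Parisi, Phys. Rev. Lett. **87**, 197204 (2001).

[4] A. P. Young and H. G. Katzgraber, Phys. Rev. Lett. **93**, 207203 (2004).

[5] M. Sasaki *et al.*, Phys. Rev. Lett. **99**, 137202 (2007).

[6] T. Jörg, H. G. Katzgraber and F. Krzakala, Phys. Rev. Lett. **100**, 197202 (2008).

[7] M. Baity-Jesi *et al.*, J. Stat. Mech. (2014) P05014.

[8] M. C. Angelini *et al.*, arXiv:2103.17080; M. C. Angelini, S. Palazzi, G. Parisi and T. Rizzo, arXiv:2502.21089.

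[9] S. Chatterjee, arXiv:2301.04112.

[10] C. M. Newman and D. L. Stein, arXiv:2110.11229, arXiv:2510.27507 and arXiv:2611.31584.

[11] P. M. Aronow, P. Lopatto, E. Marinari and G. Parisi, arXiv:2612.47098.

[12] D. Gamarnik, D. Goldberg and T. Weber, arXiv:0912.0338.

[13] J. van den Berg and C. Maes, Ann. Probab. **22**, 749 (1994).

[14] G. Gielis and C. Maes, J. Stat. Phys. **81**, 829 (1995).

[15] J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974).

[16] G. C. Shephard, Canad. J. Math. **26**, 302 (1974).

[17] J. W. Craig, in *Proceedings of IEEE MILCOM '91*, p. 571 (1991).

[18] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chaps. 2 and 4.

[19] J. L. Felker and R. Lyons, J. Phys. A **36**, 8361 (2003).

[20] H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982), Chap. 5.
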